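\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{ass}{Assumptions}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Optimal dynamical localization for random Schr\"odinger operators
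with long-range correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $H=-\Delta+V$ on $L^2(\R^d)$, where the correlations of the
random potential may decay as slowly as $|x|^{-a}$, with any $a>0$.
Barbaroux, Fischer and M\"uller deduced from a multi-scale analysis that
the diffusion exponent vanishes. For potentials with bounded conditional
densities we show that an estimate at one energy and one length scale gives
\[
 \E\Big(\sup_t\|\chi_x\,\e^{-\ii tH}\one_J(H)\chi_y\|\Big)
 \le C\exp\big(-c|x-y|^{\min\{a,1\}}\big)\qquad(a\ne1)
\]
on an interval $J$ around that energy. For $a<1$ the exponent $a$ is
optimal in every dimension, although the almost sure decay is
exponential. For stationary potentials the hypothesis is also necessary:
the bound holds wherever the diffusion exponents of all orders vanish.
The proof uses no induction on scales. The results apply to alloy-type
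potentials with summable or non-summable tails, to Gaussian potentials,
and to correlated coupling constants.
\end{abstract}

\noindent Key-Words: Random Schr\"odinger operators, dynamical
localization, diffusion exponents, long-range correlations, Wegner estimates.

\section{Introduction}

Since Anderson's work \cite{An}, the suppression of transport by disorder
has been studied through random operators $H=-\Delta+V$. In several
dimensions the most flexible tool is the multi-scale analysis
\cite{FS,vDK1}. Its output concerns resolvents, and a separate argument is
needed to reach the time evolution. Barbaroux, Fischer and M\"uller
\cite{BFM} gave such an argument. They showed that a variable-energy
multi-scale analysis makes the averaged second moment of position grow more
slowly than any power of time, and that a fixed-energy analysis excludes
diffusion. Their applications include long-range single-site potentials
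and correlated coupling constants.

Stronger forms of localization are expressed through the correlator
\[
 Q_J(x,y):=\sup_{|g|\le1}\|\chi_x\,g(H)\one_J(H)\,\chi_y\|_1 .
\]
Here $g$ runs over Borel functions, $\chi_x$ is the indicator of
$x+[0,1)^d$ for $x\in\Z^d$, and $\|\cdot\|_1$ is the trace norm.
Damanik and Stollmann \cite{DS} obtained bounded moments in expectation
from the multi-scale analysis. Assuming independence at a distance and a
Wegner estimate, Germinet and Klein proved decay like
$\exp(-|x-y|^\zeta)$ in expectation for every $\zeta<1$ \cite{GK1}, and
showed that slow transport suffices to start the analysis \cite{GK2}. The
fractional moment method \cite{AM} gives $\zeta=1$; in the continuum this
was done in \cite{AENSS} for compactly supported non-negative single-site
potentials with a covering condition. For singular laws see
\cite{GK3,LLZ}.

Much less is available in the continuum without independence at a
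distance. For single-site potentials decaying like $|x|^{-m}$, the
localization proofs of \cite{KSS,Ze} need at least $m>2d$, and that of
\cite{FLM} for Gaussian moving averages needs a kernel with $m>13d/2+1$.
Related results are in \cite{vDK2,Kr,LPTV,Ch}. We know of no earlier
determination of the decay of $\E Q_J$ for such potentials, nor of an
analogue of \cite{GK2}.

Our aim is to provide both, at arbitrary energies. A single-scale estimate
implies that $\E Q_J$ decays exponentially if the correlation exponent $a$
exceeds one, and like $\exp(-c|x-y|^a)$ if $a<1$
(Theorem~\ref{main}). The hypothesis is necessary (Theorem~\ref{equiv}),
and the exponent is optimal (Theorem~\ref{optimal}). Thus long-range
correlations can destroy exponential decay in expectation inside the
localized region. The same threshold $a=1$ governs connection
probabilities in Gaussian percolation \cite{MS}. Behind these results is
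a criterion that uses no mixing property (Theorem~\ref{perc}).

The strategy is to view the logarithm of a solution as a landscape. If
the solution does not decay across a box, and bad cells are sparse, then
the landscape has peaks whose total prominence is proportional to the size
of the box. Prominence is the zero-dimensional persistence of \cite{ELZ}.
Each peak produces a resonance whose precision is exponential in its
prominence. The resonant regions are nested and dependent, and we bound
the probability of all resonances at once. This extends the two-box
estimate of Combes, Hislop and Mourre \cite{CHM}. The main tool is
B\'ezout's theorem; degree bounds of this kind are familiar from
quasi-periodic localization \cite{Bo}.

Section~2 contains the assumptions and theorems, Section~3 the examples,
and Section~4 the proofs. The Appendix contains a unique continuation lemma
and the lower bound.

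\section{Main results}

We write $|x|$ for the maximum norm and $\|\cdot\|_B$ for the norm of
$L^2(B)$. A \emph{domain} is the interior of a finite union of closed unit
lattice cubes, and $H_B$ is the Dirichlet restriction of $H$ to $B$. A
\emph{solution in $B$ at energy $E$} is a function
$\psi\in L^2(B)\cap H^2_{\rm loc}(B)$ with $-\Delta\psi+V\psi=E\psi$. No
boundary condition is imposed on it. Fix an open interval $I\subset\R$, a
constant $K\ge1$ and a function $\tau:[0,\infty)\to[0,K]$ tending to zero.

\begin{ass}\label{ass}~
\begin{itemize}
\item[i)] $V$ is a jointly measurable real random field with
$\sup_x\E\|\chi_xV\|_\infty^n<\infty$ for all $n$.
\item[ii)] There are real functions $u_j$ with $\|u_j\|_\infty\le K$ and
real random variables $\omega_j$, $j\in\Z^d$, with the following property.
For every finite $P\subset\Z^d$, the conditional law of
$(\omega_j)_{j\in P}$ given the field $V-\sum_{j\in P}\omega_ju_j$ has a
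density bounded by $K^{|P|}$.
\item[iii)] There are real, possibly random, coefficients $c_{ij}$ with
non-random bounds $|c_{ij}|\le\bar c_{ij}$, $\sum_j\bar c_{ij}\le K$, such
that the functions $w_i:=\sum_jc_{ij}u_j$, $i\in\Z^d$, satisfy
$\sum_{|i-x|\ge R}|w_i(x)|\le\tau(R)$ for all $x$ and $R\ge0$. Moreover,
with $U:=\sum_iw_i$, almost surely
\begin{equation}\label{trans}
 \|(H_B-E)\phi\|\le1/K\quad\Longrightarrow\quad\la\phi,U\phi\ra\ge1/K
\end{equation}
for all $E\in I$, all domains $B$ and all normalized
$\phi\in\mathcal D(H_B)$.
\end{itemize}
\end{ass}

\begin{rem}
By i), $|V|$ grows at most linearly almost surely, so $H$ is essentially
self-adjoint on $C_0^\infty$ \cite[Theorem~X.38]{RS}. Conditions ii) and
iii) are of the kind used to prove Wegner estimates. They require neither
independence nor monotonicity, and \eqref{trans} is trivial if $U\ge1/K$.
\end{rem}

The following condition with exponent $a>0$ expresses that correlations
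decay like $|x|^{-a}$.
\begin{itemize}
\item[(D$_a$)] $V=\sum_{k\ge0}V_k$, locally in $L^\infty$, and
$\E\exp(2^{ak}\|\chi_xV_k\|_\infty^2/K)\le2$ for all $k$ and $x$. For each
$k$, the restrictions of $(V_0,\dots,V_k)$ to sets at mutual distances at
least $K2^k$ are independent.
\end{itemize}

\begin{defi}
For a scale $\ell\in\mathbb N$ and $b\in\Z^d$, the \emph{cell} $C_b$ is
$\ell b+[0,\ell)^d$. The domain formed by the cells $C_{b'}$,
$|b'-b|\le1$, is denoted by $C_b^+$. We set
\[
 \beta_b(E):=\sup\big\{\|\psi\|_{C_b}/\|\psi\|_{C_b^+}:\
 \psi\ne0\text{ is a solution in $C_b^+$ at energy }E\big\}.
\]
\end{defi}

\noindent\textbf{Single-Scale Assumption}
\begin{itemize}
\item[(M0)] $\PP\{\beta_b(E)>\ell^{-5/4}\}\le\ell^{-p}$ for all $b\in\Z^d$.
\end{itemize}

For comparison we recall the hypotheses of \cite{BFM}. Call $q\in\Z^d$
\emph{regular} at energy $E$ and scale $L$ if every solution in
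$\Lambda_L(q)=\{|x-q|<L\}$ obeys
$\|\chi_q\psi\|^2\le\rho(L)\|\psi\|^2_{\Lambda_L(q)}$. In \cite{BFM}
regularity is a bound on the resolvent of a box operator. That bound
implies the present one by the geometric resolvent equation, apart from the
null event that $E$ is an eigenvalue of the box operator. Along a sequence
of scales $L\to\infty$, the two hypotheses give the following.
\begin{itemize}
\item[(M1)] $\rho(L)\le\exp(-2L^\nu)$ for some $\nu>0$. For $|q-q'|>2L$,
with probability at least $1-L^{-p}$, at each energy of an interval one of
$q,q'$ is regular. Here $p>\alpha(d+2)$ with some $\alpha>1$.
\item[(M2)] $\rho(L)\le L^{-d-3}$. At each fixed energy of an interval,
each $q$ with $|q|>2L$ is regular with probability at least $1-L^{-d-3}$.
\end{itemize}

\begin{thm}[Dynamical localization]\label{main}
Let Assumptions~\ref{ass} and {\rm(D$_a$)} hold with $a\ne1$, and let
$p>d\max\{0,(6d+4)/a-1\}$. There is $\ell_0=\ell_0(d,K,\tau,a,p)$ such that
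the following holds. If {\rm(M0)} is true at an energy $E\in I$ for one
$\ell\ge\max\{\ell_0,|E|+1\}$, then there are an open interval $J\ni E$ and
$C,c>0$ with
\begin{equation}\label{bound}
 \E\,Q_J(x,y)\le C\exp\big(-c|x-y|^{\min\{a,1\}}\big),\qquad x,y\in\Z^d .
\end{equation}
Almost surely $\sup_y\e^{c|x-y|}Q_J(x,y)<\infty$ for all $x$. If
$\|V_k\|_\infty\le K2^{-ak/2}$ almost surely for all $k$, then
\eqref{bound} holds with exponent $1$ for every $a>0$.
\end{thm}

Let $I'$ be a compact set of such energies. It is covered by finitely many
intervals $J$. Hence the spectrum in $I'$ is pure point, by the RAGE
theorem, and every compactly supported $\varphi\in L^2$ obeys
\[
 \E\Big(\sup_{t\in\R}\big\|\exp\big(c|X|^{\min\{a,1\}}\big)\,
 \e^{-\ii tH}\one_{I'}(H)\varphi\big\|^2\Big)<\infty
\]
for some $c>0$, where $X$ is the position operator. To state the converse,
define the diffusion exponent of order $n$ for real $f\in C_0^\infty(\R)$ by
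\[
 \sigma_n(f):=\limsup_{T\to\infty}\frac1{\log T}\log\Big(1+\frac1T\int_0^T
 \E\,\big\||X|^n\e^{-\ii tH}f(H)\chi_0\big\|^2dt\Big).
\]
The exponent studied in \cite{BFM} corresponds to $n=1$.

\begin{thm}[Characterization]\label{equiv}
Let $V$ be $\Z^d$-stationary and satisfy Assumptions~\ref{ass} and
{\rm(D$_a$)} with $a\ne1$. For $E\in I$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] The bound \eqref{bound} holds on some open interval $J\ni E$.
\item[\rm(b)] $\liminf_{n\to\infty}\sigma_n(f)/n=0$ for some $f$ equal to
one near $E$.
\item[\rm(c)] For every $p$, {\rm(M0)} holds at $E$ for all large $\ell$.
\end{itemize}
If $a>6d+4$, these properties follow from {\rm(M2)} on an interval
containing $E$. They then also follow from {\rm(M1)} if $p>2(d-1)$, which
is automatic for $d\le4$.
\end{thm}

\begin{thm}[Optimality]\label{optimal}
Let $d\ge1$ and $0<a<1$. There is a $\Z^d$-stationary potential satisfying
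Assumptions~\ref{ass} with $I=\R$ and {\rm(D$_a$)}, for which \eqref{bound}
holds near every sufficiently negative energy, while
\[
 \limsup_{|y|\to\infty}\ \exp(|y|^{a'})\;\E\,Q_J(0,y)=\infty
\]
for all $a'>a$ and all non-empty bounded open intervals $J$. For $d=1$ one
can take white noise convolved with $(1+x^2)^{-(1+a)/4}$.
\end{thm}

The last theorem does not use (D$_a$). We regard $\Z^d$ as a graph in which
$b,b'$ are neighbours if $|b-b'|=1$. The bad cells will be covered by cubes
of random radii $r_b$.

\begin{defi}\label{control}
For a random function $r:\Z^d\to\mathbb N_0$ put
$\bar r(b):=\sup_{b'}(r_{b'}-|b-b'|)\ge0$. We say that $r$ \emph{controls}
an interval $J$ if, almost surely and for all $b$,
\begin{itemize}
\item $|V|\le\ell(1+\bar r(b))$ on $C_b$, and
\item $\bar r(b)=0$ implies $\beta_b(E)\le3^{-d/2}\ell^{-1}$ for all
$E\in J$.
\end{itemize}
Given $\kappa>0$, let $\cS_L(b)$ be the event that
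$\sum_{b'\in\T}r_{b'}\le\kappa|\T|$ for all finite connected sets
$\T\ni b$ with $|\T|\ge L$.
\end{defi}

\begin{thm}[Reduction to percolation]\label{perc}
There are $\kappa=\kappa(d)>0$ and $\ell_1=\ell_1(d,K,\tau)$ with the
following property. Let Assumptions~\ref{ass} hold, let $\ell\ge\ell_1$,
and let $r$ control an open interval $J\subset I\cap(-\ell,\ell)$. For
$x\in C_b$, $y\in C_{b'}$ and $L=\lfloor|b-b'|/3\rfloor$,
\[
 \E\big(Q_J(x,y)\one_{\cS_L(b)}\big)\le C\e^{-cL},\qquad
 \E\,Q_J(x,y)\le C\e^{-cL}+C\,\PP\big(\cS_L(b)^c\big)^{1/2},
\]
with $C,c>0$ independent of $x$, $y$ and $r$.
\end{thm}

\begin{rem}
The theorems of \cite{BFM} concern abstract operators, whereas we use the
structure in Assumptions~\ref{ass}. It is present in the continuum examples
treated below, but it excludes singular single-site laws. For $a=1$ we obtain every
exponent below one, since (D$_1$) implies (D$_a$) for $a<1$. We do not
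determine logarithmic corrections. We have not optimized the thresholds for
$p$ and the number $6d+4$.
\end{rem}

\section{Applications}

We shall use Agmon's estimate in the form
\begin{equation}\label{agmon}
 H_{C_b^+}-E\ge\gamma>0\quad\Longrightarrow\quad
 \beta_b(E)\le\big(\e^{\sqrt\gamma(\ell-1)/2}-1\big)^{-1}.
\end{equation}
It follows from $\gamma\|\Phi\psi\|^2\le\|\psi\nabla\Phi\|^2$, with
$\Phi=\exp\big(\frac12\sqrt\gamma\,(\dist(\cdot,\R^d\setminus C_b^+)-1)_+\big)-1$.
Under (D$_a$) we have $|V|\le\ell/2$ on $C_b^+$ with probability at least
$1-C\ell^d\e^{-c\ell^2}$. Taking $\ell=\lceil|E|\rceil+1$, we see that
\emph{if $I=\R$, the hypothesis of Theorem~\ref{main} holds at all
sufficiently negative energies.}

\medskip\noindent\textbf{Example 1: Alloy-type potentials with summable
tails}

Let $V=V_{\rm per}+\sum_j\omega_ju_j$ with $u_j=u(\cdot-j)$. Here
$V_{\rm per}$ is bounded and $\Z^d$-periodic, the $\omega_j$ are i.i.d.\
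with a bounded, compactly supported density, and $|u(x)|\le C(1+|x|)^{-m}$
with $m>d$. Then i) and ii) hold. Condition iii) holds in two situations.
\begin{itemize}
\item If $\sum_ju_j$ is non-negative, and bounded away from zero on some
open set, take $w_i=u_i$. Lemma~\ref{ucp} gives \eqref{trans} on every
bounded interval.
\item If $\sup I<\inf\sigma(-\Delta+V_{\rm per})$, take
$w_i=-\omega_iu_i$, following Klopp \cite{Kl}. Then
$U=(-\Delta+V_{\rm per}-E)-(H-E)$ gives \eqref{trans} for any sign of $u$.
\end{itemize}
Cutting $u$ into dyadic shells gives (D$_a$) with $a=2(m-d)$ and
$\|V_k\|_\infty\le K2^{-ak/2}$. Thus $\E Q_J$ decays exponentially near
every energy in $I$ at which the diffusion exponents of all orders vanish.
For $m>4d+2$ the last part of Theorem~\ref{equiv} applies. This covers both
versions of Example~1 in \cite{BFM}, where (M2) is verified for compactly
supported $u$, and (M1) with $p>2(d+2)$ for $m>8(d+1)$.

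\medskip\noindent\textbf{Example 1 (revisited): Non-summable tails}

Now let $u(x)=(1+x\cdot x)^{-m/2}$ with $d/2<m<d$, and let the $\omega_j$
be centred. Put $V_k=\sum_j\omega_j(\theta_ku)(\cdot-j)$, with a smooth
dyadic partition of unity $\theta_k$, and add $V_{\rm per}$ to $V_0$. By
Khintchine's inequality, the $L^n(\PP)$-norms of $V_k(x)$ and
$\nabla V_k(x)$ are at most $C\sqrt n\,2^{-k(m-d/2)}$ for $k\ge1$. The
embedding $W^{1,2d}\subset L^\infty$ on unit cubes then gives (D$_a$) with
$a=2m-d$.

To check iii), note that
$\hat u(\xi)=c\int_0^\infty t^{(m-d)/2-1}\e^{-t-\xi\cdot\xi/4t}dt$. Hence
$\hat u$ is smooth and rapidly decreasing away from $0$. Near $0$ we have
$\hat u\asymp|\xi|^{m-d}$ and
$|\partial^\alpha\hat u|\le C_\alpha|\xi|^{m-d-|\alpha|}$. Let $\hat w$ be
smooth, even, supported in $|\xi|<1$, with $\hat w(0)=1$. By dyadic
decomposition, the Fourier coefficients $c_j$ of $\hat w/\hat u$ on
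$[-\pi,\pi]^d$ are summable, and their sum is zero. Split $u=u'+u''$, where
$\hat u'$ is supported in $|\xi|<2$ and equals $\hat u$ on $|\xi|\le1$, and
$u''$ is a Schwartz function. Then
$w_0:=\sum_jc_ju_j=w+\sum_jc_ju''(\cdot-j)$ obeys
$\sum_x\|\chi_xw_0\|_\infty<\infty$. Its translates $w_i$ sum to $U=1$, by
Poisson's formula. So the theorems apply with $I=\R$. The decay is
exponential for $m>(d+1)/2$, and has exponent $2m-d$ for $m<(d+1)/2$.

\medskip\noindent\textbf{Example 2: Gaussian potentials}

Let $V$ be white noise convolved with a kernel $g$ such that
$|g|+|\nabla g|\le C(1+|x|)^{-m}$, $m>d/2$, and $|\hat g|\ge c>0$ near $0$.
As above, (D$_a$) holds with $a=2m-d$. Choose a real Schwartz function $u$
with $\hat u(0)=1$ and $\hat u$ supported close to $0$. If the $\omega_j$
are independent centred Gaussians of small variance $s^2$, Poisson's
formula shows that $\sum_j\omega_ju(\cdot-j)$ is stationary with spectral
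density $s^2|\hat u|^2\le|\hat g|^2$. Hence $V$ is, in law, the sum of this
field and an independent Gaussian field. (A single Gaussian variable is
split off in this way in \cite{FHLM}.) This gives ii), and iii) with $U=1$
and $I=\R$. In particular, for $a\ne1$, \eqref{bound} holds near all
sufficiently negative energies.

\medskip\noindent\textbf{Example 3: Correlated coupling constants}

Let $V=\sum_j\omega_ju(\cdot-j)$, where $u\ge0$ is bounded away from zero
on a ball in $[0,1)^d$ and $\sum_x\|\chi_xu\|_\infty<\infty$. Assume only
that $\omega_j\in[0,1]$ has conditional density at most $K$ given all other
couplings. The mixing hypothesis of Example~3 in \cite{BFM} is dropped. The
chain rule for densities and Lemma~\ref{ucp} give Assumptions~\ref{ass} on
$I=(-1,1)$.

Let $s$ be a large power of two, $\ell=2^s$, and tile the cells by cubes of
side $s$. Put $r_b=1$ if some tile in $C_b^+$ has all its couplings below
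$\e^{-2d}/K$, and $r_b=0$ otherwise. For $n$ cells with disjoint $C_b^+$,
the probability that all have $r_b=1$ is at most $(3/\ell)^{dn}$. The
argument for \eqref{peierls} below gives $\PP(\cS_L(b)^c)\le C\e^{-L}$. If
$r_b=0$, Poincar\'e's inequality on the tiles gives
$H_{C_b^+}\ge2E_1:=cs^{-d-2}$. By \eqref{agmon}, $r$ controls
$J=(-1,E_1)$, so $\E Q_J$ decays exponentially by Theorem~\ref{perc}. This
interval meets the spectrum whenever arbitrarily large cubes of arbitrarily
small couplings occur.

\section{Proof of the Main results}

Lemma~\ref{wegner} bounds the probability of many simultaneous resonances.
Lemmas~\ref{landscape} and \ref{reso} are deterministic, and extract such
resonances from a solution that fails to decay. Together they give
Theorem~\ref{perc}, from which we deduce Theorems~\ref{main} and
\ref{equiv}.

We use the standard interior estimate. Let $\theta$ be a cut-off whose first
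two derivatives are bounded in terms of $d$, and let $S$ be the
$1$-neighbourhood of $\supp\nabla\theta$. If $|V-E|\le M$ on $S$, with
$M\ge1$, then
\begin{equation}\label{cacc}
 \|[\Delta,\theta]\phi\|\le C\big(M^{1/2}\|\phi\|_S+\|(H-E)\phi\|_S\big).
\end{equation}
A domain $B$ is called \emph{$(M,\eps)$-resonant at $E$} if $|V-E|\le M$ on
$B$ and $\dist(E,\sigma(H_B))\le\eps$.

\begin{lem}[Joint Wegner estimate]\label{wegner}
Under Assumptions~\ref{ass} there are $R_0$ and $C_1$, depending only on
$d,K,\tau$, such that the following holds. For $k=0,\dots,k^*$ let $\cB_k$
be a non-random family of $n_k\ge0$ domains, of volume at most $v_k$ and at
mutual distances greater than $2R_0$. Let $M_k\ge1$,
$1/(6K)\ge\eps_0\ge\dots\ge\eps_{k^*}>0$ and $\eps_{-1}=1$. For $E\in I$,
the probability that for all $k$ every $B\in\cB_k$ is
$(M_k,\eps_k)$-resonant at $E$ is at most
\begin{equation}\label{jw}
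 \prod_{k}\Big(C_1v_k^2M_k^{d/2}\log(M_k/\eps_k)\,
 \frac{\eps_k}{\eps_{k-1}}\Big)^{n_k}.
\end{equation}
\end{lem}

Domains of different levels $k$ may overlap arbitrarily. A domain that
occurs at two levels is counted as two objects.

\begin{proof}
\emph{Step 1: Polynomial matrices.} Fix $B\in\cB_k$ and drop the index $k$.
Let $\vartheta=1/(100K^2)$, and let $\Pi$ be the spectral projection of
$-\Delta_B$ for $[0,M/\vartheta]$. Its rank is at most $CvM^{d/2}$. With
$G=(1-\Pi)(-\Delta_B)^{-1}$, $\tilde V=V-E$ and
$\nu=\lceil\log(M/\eps)\rceil$, put
\[
 \Xi:=\sum_{s=0}^\nu(-G\tilde V)^s\Pi,\qquad
 \Gamma:=-\Delta_B\Pi+\Pi\tilde V\Xi .
\]
On the range of $\Pi$, $\Gamma$ is a real symmetric matrix and a polynomial
of degree at most $\nu+1$ in $V$. Direct computation gives
\begin{equation}\label{fesh}
 (H_B-E)\Xi=\Gamma+(1-\Pi)\tilde V(-G\tilde V)^\nu\Pi .
\end{equation}
Let $\Gamma_B$ be $\Gamma$ plus a non-random symmetric matrix of norm at
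most $\eps$, chosen so that $\Gamma_B$ almost surely has simple spectrum.
Such a matrix exists by Fubini's theorem.

Suppose that $B$ is resonant. Then $\|G\tilde V\|\le\vartheta$, so
$\|\Xi-\Pi\|\le2\vartheta$ and the last term in \eqref{fesh} has norm at
most $\eps$. A normalized eigenfunction $\phi$ of $H_B$ with eigenvalue
within $\eps$ of $E$ obeys $\|(1-\Pi)\phi\|\le2\vartheta$. The adjoint of
\eqref{fesh} gives $\|\Gamma\Pi\phi\|\le(2+2\vartheta)\eps$. Hence
$\Gamma_B$ has an eigenvalue $\mu_B\in[-4\eps,4\eps]$.

Let $\xi$ be its unit eigenvector. Then $\|\Xi\xi\|\ge1$, and
$\|(H_B-E)\Xi\xi\|\le6\eps\le1/K$ by \eqref{fesh}. So \eqref{trans} applies
to $\Xi\xi/\|\Xi\xi\|$, which is within $2\vartheta$ of $\xi$, and gives
$\la\xi,U\xi\ra\ge1/K-4\vartheta K$. The derivative of $\mu_B$ in the
direction of a bounded potential $Y$ differs from $\la\xi,Y\xi\ra$ by at
most $\sum_{s\ge1}(s+1)\vartheta^s\|Y\|_{L^\infty(B)}
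\le3\vartheta\|Y\|_{L^\infty(B)}$. Therefore
\begin{equation}\label{deriv}
 d\mu_B(U)\ge\frac1{2K},\qquad|d\mu_B(Y)|\le2\|Y\|_{L^\infty(B)} .
\end{equation}

\emph{Step 2: A large minor.} Assume that all the domains are resonant.
Choose $R_0$ with $\tau(R_0)\le1/(16K)$, and put
$W_B:=\sum_{\dist(i,B)\le R_0}w_i$. Let $A$ be the matrix
$(d\mu_B(W_{B'}))$, indexed by the domains of all levels, and let $A_k$ be
its diagonal block of level $k$. For $t\in\R^{\cB_k}$ and $B\in\cB_k$ we
have $|\sum_{B'}t_{B'}W_{B'}-t_BU|\le2\tau(R_0)\|t\|_\infty$ on $B$.
Choosing $B$ with $|t_B|=\|t\|_\infty$ and using \eqref{deriv}, we get
$\|A_k^{-1}\|_{\infty\to\infty}\le4K$.

Put $n_k^*=\max_{l\ge k}n_l$, $n^*_{k^*+1}=0$ and $m_k=n_k^*-n_{k+1}^*$. We
claim that there are sets $\mathcal X$ of rows and $\mathcal Y$ of columns,
each with $m_k$ elements of level $k$, such that
\begin{equation}\label{minor}
 |\det A_{\mathcal X\mathcal Y}|\ge\prod_k(8K)^{-n_k}.
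\end{equation}
We choose them from the top level downwards. Suppose that an invertible
submatrix of size $n_{k+1}^*$ has been chosen from the levels above $k$,
and that $m_k>0$. Let $S$ be the level-$k$ block of the Schur complement of
that submatrix. Then $S-A_k$ has rank at most $n^*_{k+1}$. So $A_k^{-1}S$
is the identity on a subspace of dimension $m_k$, and its $m_k$-th exterior
power has the eigenvalue $1$. The $m_k$-th exterior power of $A_k^{-1}$ has
absolute row sums at most $(4K)^{m_k}$. Hence some $m_k\times m_k$ minor of
$S$ has modulus at least $2^{-n_k}(4K)^{-m_k}$. Adjoining its rows and
columns multiplies the determinant by this minor, up to sign. This proves
\eqref{minor}.

\emph{Step 3: Counting preimages.} For $B'\in\cB_k$, the coefficients of
$W_{B'}$ in terms of the $u_j$ have non-random bounds $\bar c_{B'j}$ with
$\sum_j\bar c_{B'j}\le Cv_k$. For a tuple
$\mathbf j=(j_{B'})_{B'\in\mathcal Y}$ of sites define
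\[
 Z_{\mathcal X,\mathbf j}:=\sum\big|\det\big(d\mu_B(u_{j_{B'}})\big)
 _{B\in\mathcal X,B'\in\mathcal Y}\big|,
\]
where the sum is over all choices of simple eigenvalues
$\mu_B\in[-4\eps_k,4\eps_k]$ of $\Gamma_B$, $k$ being the level of $B$. By
multilinearity and \eqref{minor}, on the event of the lemma
\begin{equation}\label{markov}
 \sum_{\mathcal X,\mathcal Y}\sum_{\mathbf j}
 Z_{\mathcal X,\mathbf j}\prod_{B'\in\mathcal Y}\bar c_{B'j_{B'}}
 \ge\prod_k(8K)^{-n_k}.
\end{equation}
If $\mathbf j$ repeats a site, then $Z_{\mathcal X,\mathbf j}=0$. Otherwise
condition on $V-\sum_{j\in\mathbf j}\omega_ju_j$, so that each $\Gamma_B$
is a polynomial in $t=(\omega_j)_{j\in\mathbf j}$. By the area formula,
$\int Z_{\mathcal X,\mathbf j}\,dt=\int N(y)\,dy$, where $y$ ranges over
the product of the intervals $[-4\eps_k,4\eps_k]$. Here $N(y)$ counts the
points $t$ at which every $y_B$ is a simple eigenvalue of $\Gamma_B(t)$ and
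the corresponding Jacobian is non-zero. Each such $t$ is a non-degenerate
solution of the square system
\[
 \det(\Gamma_B(t)-y_B)=0,\qquad B\in\mathcal X .
\]
By B\'ezout's theorem, $N(y)$ is at most the product of the degrees. With
Assumption~\ref{ass}.ii) we obtain
\[
 \E Z_{\mathcal X,\mathbf j}\le
 \prod_k\big(Cv_kM_k^{d/2}\log(M_k/\eps_k)\,\eps_k\big)^{m_k}.
\]
There are at most $\prod_k4^{n_k}$ pairs $(\mathcal X,\mathcal Y)$.
Moreover $m_k\le n_k\le n_k^*$ and
$\prod_k\eps_k^{m_k}=\prod_k(\eps_k/\eps_{k-1})^{n_k^*}$. Markov's
inequality applied to \eqref{markov} gives \eqref{jw}.
\end{proof}

Let $\Lambda=\{b\in\Z^d:|b|\le L\}$ and $\partial\Lambda=\{|b|=L\}$. Given
a height function $F:\Lambda\to\Z$, a \emph{summit} is a vertex of
$\Lambda\setminus\partial\Lambda$ with no higher neighbour.

\begin{lem}\label{landscape}
Let $F$ be $1$-Lipschitz with $\max F-F(0)\le L/3$. There are a connected
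set $\T\subset\Lambda$ with $0\in\T$ and $|\T|>L$, and integers
$\eta(z)\ge0$ for the summits $z\in\T$, such that:
\begin{itemize}
\item[\rm(a)] $\sum_z(2\eta(z)+1)\ge\frac23(|\T|-1)$.
\item[\rm(b)] For integers $1\le h\le\eta(z)$, the component $Z_z(h)$ of
$z$ in $\{F>F(z)-h\}$ avoids $\partial\Lambda$ and lies within distance
$3h$ of $\T$. On it, $F\le F(z)$.
\item[\rm(c)] For fixed $h$, the sets $Z_z(h)$ with $\eta(z)\ge h$ are
pairwise disjoint.
\end{itemize}
\end{lem}

\begin{proof}
Give each edge the weight $\min\{F(b),F(b')\}$ of its endpoints, and
identify all boundary vertices. Build a spanning tree by running through
the heights $t$ in decreasing order. At height $t$, first join every
interior non-summit of height $t$ to a higher neighbour by its
\emph{ascent edge}. This creates no cycle, since these vertices were
isolated so far. Then add the other edges of weight $t$ one by one, unless
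they create a cycle. By construction:
\begin{itemize}
\item[$(*)$] Vertices joined by a path with weights $\ge t$ are joined by
such a path in the tree.
\end{itemize}
Undoing the identification gives a forest. Let $\mathcal F$ be its tree
containing $0$, rooted at its only boundary vertex $b_0$. For $b\ne b_0$
let $\delta(b)\in\{-1,0,1\}$ be the height of $b$ minus that of its parent.

Among the subtrees of $\mathcal F$ containing $b_0$ and $0$, choose $\T$ to
maximize $\sum_{b\in\T\setminus\{b_0\}}(\delta(b)+\frac13)$. The path from
$b_0$ to $0$ has at least $L$ edges, so its sum is non-negative. Let
$N_+,N_0,N_-$ count the three values of $\delta$ on $\T$, and put
$N=|\T|-1$. Then $N_+-N_-+N/3\ge0$, that is,
\begin{equation}\label{count}
 2N_++N_0\ge\tfrac23N .
\end{equation}
For $b\in\mathcal F$ let $\pi b$ be the nearest vertex of $\T$ in the tree
metric $d_{\mathcal F}$. Adding the path from $\pi b$ to $b$ cannot increase
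the sum, so
\begin{equation}\label{hang}
 F(b)\le F(\pi b)-\tfrac13d_{\mathcal F}(b,\pi b).
\end{equation}
In particular $\T$ contains the ascent edges of its vertices. These edges
are distinct and not flat, and $\T$ has $N$ edges and $N$ interior
vertices. Hence $N_0$ is at most the number of summits in $\T$.

An \emph{island at level $t$} is a component of the subforest
$\T\cap\{F\ge t\}$ that does not contain $b_0$. Its vertex closest to the
root has height $t$ and $\delta=1$, and every vertex with $\delta=1$ arises
once in this way. So there are $N_+$ islands in all. The \emph{top} of an
island is its highest vertex, with ties broken by a fixed order. A top is a
summit, because $\T$ contains the ascent edges. Let $\eta(z)$ be the number
of islands with top $z$. Then $\sum_z\eta(z)=N_+$, and \eqref{count} gives
(a). The levels of these islands are the $t$ with
$F(z)-\eta(z)<t\le F(z)$.

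Fix $1\le h\le\eta(z)$ and put $t=F(z)-h+1$. If $Z_z(h)$ met
$\partial\Lambda$, then by $(*)$ the path from $z$ to $b_0$ would stay in
$\{F\ge t\}$, contrary to the definition of an island. By $(*)$ again, each
$b\in Z_z(h)$ is joined to $z$ by a path of $\mathcal F$ inside
$\{F\ge t\}$. This path passes through $\pi b$, which therefore lies in the
island of $z$. Now \eqref{hang} gives
$t\le F(b)\le F(z)-\frac13d_{\mathcal F}(b,\T)$, proving (b). We also see
that $Z_z(h)\cap\T$ is that island.

Finally, suppose $Z_z(h)$ meets $Z_{z'}(h)$ and $F(z)\ge F(z')$. Then
$z\in Z_{z'}(h)$, so $F(z)=F(z')$ by (b). Thus $z$ and $z'$ are tops of the
same island, and $z=z'$.
\end{proof}

For a finite set $A\subset\Z^d$ let $\hat A$ be the domain formed by the cells
$C_b$, $b\in A$. The box $\hat\Lambda$ is \emph{singular at $E$} if some
solution in $\hat\Lambda$ obeys
$\|\psi\|_{C_0}>\ell^{-L/4}\|\psi\|_{\hat\Lambda}$. Let $h_0=h_0(d)\ge16$
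be a sufficiently large multiple of $8$, and put
\[
 h_k=2^kh_0,\qquad\kappa=1/(1200h_0).
\]
For $h$ a multiple of $8$, an \emph{$h$-block} is a cube of the standard
partition of $\Z^d$ into cubes of side $h/8$. If $\T$ is connected and
$|\T|\ge h$, then at most $C_d|\T|/h$ such blocks lie within distance $3h$
of $\T$, since a walk of length $2|\T|$ visits all of $\T$.

\begin{lem}\label{reso}
Let $\ell\ge5$, let $L$ be large, and let $r$ control $J\subset(-\ell,\ell)$.
Suppose that $\sum_{b\in\T}r_b\le6\kappa|\T|$ for all finite connected
$\T\ni0$ with $|\T|\ge L$. If $\hat\Lambda$ is singular at $E\in J$, then
one of the following holds.
\begin{itemize}
\item[\rm(A)] $\hat\Lambda$ is $(\ell L,\ell^{-L/256})$-resonant at $E$.
\item[\rm(B)] There are a connected set $\T\ni0$ with $|\T|>L$ and, for each
$k$ with $h_k<L/64$, a family $\cB_k$ of $n_k$ domains, such that
$\sum_kn_kh_k\ge|\T|/8$. Each member of $\cB_k$ is
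$(\ell h_k,\ell^{-h_k/4})$-resonant at $E$, and is formed by a connected
union of at most $h_k$ of the $h_k$-blocks within distance $3h_k$ of $\T$.
Different members of $\cB_k$ are at distance at least $\ell$.
\end{itemize}
\end{lem}

\begin{proof}
If $\dist(b,\Lambda)\le r_b$, then $0$ and $b$ lie in a connected set of
size $L+r_b+1$. Hence $r_b\le18\kappa L$ for such $b$, and
$\bar r\le18\kappa L$ on $\Lambda$.

Normalize the solution by $\|\psi\|_{\hat\Lambda}=1$. For $b\in\Lambda$ put
$f(b)=\lceil\log_\ell\|\psi\|_{C_b}\rceil\in[-\infty,0]$ and
\[
 F(b):=\max\big\{f(b'')+r_{b'}-|b-b'|:\ b'\in\Z^d,\ b''\in\Lambda,\
 |b'-b''|\le r_{b'}\big\}.
\]
Then $F$ is $1$-Lipschitz, $f+\bar r\le F\le18\kappa L$ and $F(0)\ge-L/4$.
So Lemma~\ref{landscape} applies.

At a summit $z$ the maximum is attained with $b'=z$, since otherwise a step
towards $b'$ would increase $F$. Thus there is $z'\in\Lambda$ with
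$|z-z'|\le r_z$ and $f(z')=F(z)-r_z$. Moreover $r_z\ge1$. Indeed, $r_z=0$
would give $F(z)=f(z)$ and $\bar r(z)=0$. Then
$\beta_z(E)\le3^{-d/2}\ell^{-1}$, and a neighbour would have
$F\ge f\ge f(z)+1$.

Let $z\in\T$ be a summit and $h$ a multiple of $8$ with
$\max\{h_0,8r_z\}\le h\le\eta(z)$. Put
\[
 A_z:=\{b\in Z_z(h):f(b)\ge F(z)-h/2\},
\]
and let $A_z^+$ be the union of the $h$-blocks that contain a vertex at
distance at most one from $A_z$. By the Lipschitz property and
Lemma~\ref{landscape}(b), we have $z'\in A_z$, and every vertex at distance
less than $h/2$ from $A_z$ lies in $Z_z(h)$. Hence the $h/4$-neighbourhood
of $A_z^+$ lies in $Z_z(h)$. On $A_z$ we have $\bar r\le F-f\le h/2$. Since
$\bar r$ is $1$-Lipschitz, $|V-E|\le\ell h$ on $\hat A_z^+$.

Let $\theta$ be a cut-off equal to one within distance $2$ of $\hat A_z$,
and zero beyond distance $3$. Then
$\|\theta\psi\|\ge\|\psi\|_{C_{z'}}\ge\ell^{F(z)-h/8-1}$, while
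$f\le F(z)-h/2-1$ on $A_z^+\setminus A_z$. By \eqref{cacc},
\begin{equation}\label{quasi}
 \|(H-E)\theta\psi\|\le C(\ell h|A_z^+|)^{1/2}\,\ell^{-3h/8}\,\|\theta\psi\|.
\end{equation}
If some $\eta(z)\ge L/64$, take $h=8\lfloor L/512\rfloor\ge8r_z$. For large
$L$, \eqref{quasi} gives (A).

Otherwise, keep the summits with $\eta(z)\ge h_0r_z$. Give each of them the
largest level $k$ with $h_k\le\eta(z)$; then $h_k>\eta(z)/2\ge8r_z$. As
$r_z\ge1$ at all summits, Lemma~\ref{landscape}(a) gives
\[
 \sum_{z\text{ kept}}2\eta(z)\ge\tfrac23(|\T|-1)-3h_0\sum_{b\in\T}r_b
 \ge\tfrac35|\T| .
\]
So the numbers $h_k$ of the kept summits add up to at least $3|\T|/20$. The
sets $A_z^+$ of one level are disjoint by Lemma~\ref{landscape}(c). At most
$C_d|\T|/h_k^2$ of them contain more than $h_k$ blocks. Discarding these
costs at most $2C_d|\T|/h_0\le|\T|/40$. For the others
$|A_z^+|\le h_k^{d+1}$, and the factor in \eqref{quasi} is at most
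$\ell^{-h_k/4}$ if $h_0$ is large. Hence one connected component of each
remaining $A_z^+$ forms a resonant domain. These domains satisfy (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perc}]
We may assume that $L$ is large. Let $\hat\Lambda,\hat\Lambda'$ be the
boxes of radius $L$ cells around $C_b$ and $C_{b'}$. On $\cS_L(b)$ the
hypothesis of Lemma~\ref{reso} holds for both. Indeed, a connected set
containing $b'$ can be joined to $b$ by at most $3L+2$ further vertices.

Choose a grid of at most $3\ell^{1+L/256}$ energies in $J$ such that every
$E\in J$ is within $\ell^{-L/256}$ of the grid. Passing to the grid at most
doubles both resonance parameters in (A) and (B). Fix a grid energy, a set
$\T$ and families $\cB_k$ with the geometric properties in (B). Apply
Lemma~\ref{wegner} with $\eps_k=2\ell^{-h_k/4}$, $M_k=2\ell h_k$ and
$v_k=\ell^dh_k^{d+1}$. Since $\eps_k/\eps_{k-1}\le2\ell^{-h_k/8}$, each
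bracket in \eqref{jw} is at most $\ell^{-h_k/16}$, provided $h_0(d)$ and
$\ell_1$ are large. The probability is therefore at most $\ell^{-|\T|/128}$.

There are at most $C^N$ connected sets of size $N$ through a given vertex,
with $C=C(d)$. Each $\cB_k$ is determined by its union. So, given $\T$,
there are at most $\prod_k2^{C_d|\T|/h_k}\le2^{|\T|}$ choices of families.
For large $\ell_1$, the probability that (B) occurs in one of the boxes for
some $E\in J$ is thus at most
\[
 6\ell^{1+L/256}\sum_{N>L}(2C)^N\ell^{-N/128}\le C'\e^{-cL}.
\]
By Lemma~\ref{wegner} with one level and two domains, the probability that
(A) occurs in both boxes at a common $E\in J$ is at most
$3\ell^{1+L/256}(C'L^{C'}\ell^{-L/256})^2\le C''\e^{-cL}$. Hence, on
$\cS_L(b)$ and outside an event of probability $C\e^{-cL}$,
\begin{equation}\label{twobox}
 \text{for every $E\in J$, one of $\hat\Lambda,\hat\Lambda'$ is not
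 singular at $E$.}
\end{equation}

Let $\psi_i$ be the real orthonormal eigenfunctions, with eigenvalues
$E_i\in J$, of the Dirichlet restriction $H_n$ to a large cube. The
function $\sum_i\alpha_i\cosh(t\sqrt{E_i})\psi_i(x)$ is annihilated by
$-\Delta-\partial_t^2+V$. Apply the mean value inequality to it at $(x,0)$,
with $\alpha_i=\psi_i(x)$. For $q$ away from the boundary of the cube this
gives
\[
 \sum_i\|\chi_q\psi_i\|^2\le N_q:=
 C\big(1+\|V\|_{L^\infty(|\cdot-q|\le3)}\big)^{(d+1)/2}.
\]
Therefore $\sum_i\|\chi_x\psi_i\|\,\|\chi_y\psi_i\|$ is always at most
$(N_xN_y)^{1/2}$. Under \eqref{twobox} it is at most
$\ell^{-L/4}\sum_qN_q$, where $q$ runs over the unit cubes of
$\hat\Lambda\cup\hat\Lambda'$.

These two quantities bound $\|\chi_xg(H_n)\chi_y\|_1$ for $g\in C_c(J)$
with $|g|\le1$. They also bound $Q_J(x,y)$, because $H_n\to H$ in the
strong resolvent sense, every $g(H)\one_J(H)$ with $|g|\le1$ is a strong
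limit of such continuous functions of $H$, and the trace norm is lower
semicontinuous. The moments of $N_q$ are bounded uniformly in $q$, so the
Cauchy--Schwarz inequality gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We construct a controlling function $r$ and estimate $\PP(\cS_L(b)^c)$.
Until the last step, constants do not depend on $\ell$, which is large.

\emph{Step 1: Truncation.} Choose $\lambda>0$ with $d\lambda<p$ and
$\lambda':=a(1+\lambda)-6d-4>0$. Put $\delta=\ell^{-3d-2}$ and
$J=I\cap(E-\delta,E+\delta)$. Let $k_1$ be the least integer with
$2^{k_1}\ge\ell^{1+\lambda}$, so that $2^{ak_1}\delta^2\ge\ell^{\lambda'}$.
Primes will refer to the potential $V':=\sum_{k\le k_1}V_k$.

We need a stability property. Suppose that
$\|(H_{C_b^+}-E)^{-1}\|\le4\ell^{3d}$ for some potential, and add a
perturbation $Y$ with $|Y|\le2\delta$. If $\psi$ solves the perturbed
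equation, then $\psi+(H_{C_b^+}-E)^{-1}Y\psi$ solves the unperturbed one.
So the perturbation increases $\beta_b(E)$ by at most $16\ell^{-2}$.

Call $b$ \emph{locally bad} if
$\dist(E,\sigma(H'_{C_b^+}))\ge\ell^{-3d}/2$ and
$\beta_b'(E)>2\ell^{-5/4}$. If in addition $|V-V'|\le\delta$ on $C_b^+$,
stability gives $\beta_b(E)>\ell^{-5/4}$. By (D$_a$), the inequality
$|V-V'|\le\delta$ fails there with probability at most
$C\ell^d\exp(-c\ell^{\lambda'})$. So by (M0), $b$ is locally bad with
probability at most $2\ell^{-p}$.

\emph{Step 2: The function $r$.} For the moment let $a\neq1$. Given $L\ge1$,
put $\gamma=\min\{a,|1-a|\}/6$, $\pi_{k_1}=1$ and
\[
 \pi_k=c\big(2^{-\gamma(k-k_1)}+2^{-\gamma|k-\log_2L|}\big),\qquad k>k_1,
\]
with $c=c(a)$ such that $\sum_{k>k_1}\pi_k\le1$. For $k\ge k_1$, partition
$\Z^d$ into cubes $D$ of side $s_k=\lceil2^k/\ell\rceil$, and let
$D^+=\bigcup_{b\in D}C_b^+$. Define
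\begin{align*}
 Y_{k_1,D}&=\lfloor2\|V'\|_{L^\infty(D^+)}/\ell\rfloor
 +\one\{D\text{ contains a locally bad vertex}\},\\
 Y_{k,D}&=\lfloor\|V_k\|_{L^\infty(D^+)}/(\delta\pi_k)\rfloor,\qquad k>k_1 .
\end{align*}
Let $r^{(k)}$ equal $s_kY_{k,D}$ at one fixed vertex of each $D$, and zero
elsewhere. Let $r^{\rm res}_b$ be the indicator that $C_b^+$ is
$(3\ell,\ell^{-3d})$-resonant at $E$. Put
$r=r^{\rm res}+\sum_{k\ge k_1}r^{(k)}$.

For $b\in D$ we have $\bar r(b)\ge Y_{k,D}$. Hence, on $C_b^+$,
$|V'|\le\frac\ell2(1+\bar r(b))$ and $|V-V'|\le\delta(1+\bar r(b))$. If
$\bar r(b)=0$, then $C_b^+$ is not resonant, so
$\dist(E,\sigma(H'_{C_b^+}))\ge\ell^{-3d}/2$. Since $b$ is not locally bad,
stability gives $\beta_b\le2\ell^{-5/4}+16\ell^{-2}\le3^{-d/2}\ell^{-1}$
throughout $J$. Thus $r$ controls $J$.

\emph{Step 3: Sparseness.} Below, $\T$ runs over connected sets of size $N$
through a fixed vertex. Among $n$ vertices, at least $4^{-d}n$ are
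congruent modulo $4$, and the corresponding domains $C_b^+$ are at distance
at least $\ell$. For these, the bracket in \eqref{jw} is at most
$C\ell^{-d/2}\log\ell\le\ell^{-1/4}$. Summing over $\T$ and its subsets,
\begin{equation}\label{peierls}
 \PP\Big\{\exists\T:\sum_{b\in\T}r_b^{\rm res}>\tfrac\kappa3N\Big\}
 \le C^N\ell^{-cN}\le\e^{-N}.
\end{equation}

Next we find $\lambda_k$ with $\E\exp(\lambda_kY_{k,D})\le2$. For $k=k_1$
we may take any fixed large constant, by (D$_a$) and since
$s_{k_1}^d\ell^{-p}\to0$ as $\ell\to\infty$. For $k>k_1$ put
$\lambda_k=2^{ak}\delta^2\pi_k^2/(2K)$. Then
\begin{equation}\label{lam}
 \lambda_k\pi_k\ge c\,\ell^{\lambda'}2^{a(k-k_1)/2},\qquad
 \PP\{Y_{k,D}\ge y\}\le C2^{kd}\e^{-2\lambda_ky^2}\quad(y\ge1),
\end{equation}
which gives the required bound. In particular $r$ is almost surely finite.

A set $\T$ meets a connected collection of at most $C\lceil N/s_k\rceil$
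cubes $D$, and there are at most $C^{\lceil N/s_k\rceil}$ such collections.
By (D$_a$), the variables $Y_{k,D}$ of a given level split into boundedly
many classes of independent variables. Apply H\"older's inequality to the
classes and then the exponential Markov inequality, noting that the
$Y_{k,D}$ are integers. Since $\lambda_k\pi_k$ is large, we get
\begin{align*}
 \PP\Big\{\exists\T:\sum_{b\in\T}r_b^{(k)}>\tfrac\kappa3\pi_kN\Big\}
 &\le C^{\lceil N/s_k\rceil}
 \exp\big(-c\lambda_k\max\{1,\pi_kN/s_k\}\big)\\
 &\le\exp\big(-c'\lambda_k\pi_k\lceil N/s_k\rceil\big).
\end{align*}

\emph{Step 4: Summation.} Now let constants depend on $\ell$. For $k=k_1$
the last exponent is at least $cN$. For $k>k_1$ it is at least
$c\,2^{ak}\pi_k^3(1+N2^{-k})$. If $a>1$, the first term of $\pi_k$ shows
that this is at least $c(2^k+N)$. If $a<1$, put $\zeta=2^k/L$. For
$N\ge L$, the second term of $\pi_k$ gives the lower bound
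\[
 cL^a\zeta^a\min\{\zeta,\zeta^{-1}\}^{3\gamma}\Big(1+\frac N{L\zeta}\Big)
 \ge cL^a\Big(\max\{\zeta,\zeta^{-1}\}\frac NL\Big)^{\gamma}.
\]
Summing over $k$ and $N\ge L$, and adding \eqref{peierls}, we obtain
$\PP(\cS_L(b)^c)\le C\exp(-cL^{\min\{a,1\}})$. Theorem~\ref{perc} gives
\eqref{bound}.

If $\|V_k\|_\infty\le K2^{-ak/2}$, take $\gamma=a/6$, for any $a>0$. By the
first inequality in \eqref{lam}, $Y_{k,D}=0$ for all $k>k_1$. Hence
$\PP(\cS_L(b)^c)\le C\e^{-cL}$.

For the almost sure bound, fix $L$ and the corresponding $r$. The events
$\cS_{L'}(b)$ increase with $L'$. By the first bound of Theorem~\ref{perc},
$\sum_y\e^{c|x-y|}Q_J(x,y)$ is integrable on $\cS_L(b)$, with $c>0$
independent of $L$. The probability of this event tends to one as
$L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
Theorem~\ref{main} shows that (c) implies (a). If (a) holds, then
$\sigma_n(f)=0$ for all $n$ whenever $\supp f\subset J$. It remains to
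derive (c) from (b), for which we adapt the idea of \cite{GK2}, and to treat
(M1) and (M2). By stationarity we may take $b=0$.

Let $\chi$ be the indicator of $C_0$. Let $\theta$ be a cut-off equal to one
within distance $\ell/2$ of $C_0$ and zero beyond distance $\ell/2+1$, and
let $S$ be as in \eqref{cacc}. Fix $p>0$ and put $A=3d+p$. By (D$_a$) and
Lemma~\ref{wegner}, for large $\ell$ and with probability at least
$1-\ell^{-p}/2$,
\begin{equation}\label{nonres}
 |V|\le\ell\ \text{ on }C_0^+,\qquad\|(H_{C_0^+}-E)^{-1}\|\le\ell^A .
\end{equation}

Assume (b). Put $T=\ell^{A+2}$ and $\xi_t=\e^{-\ii t(H-E)}f(H)\chi$. By
stationarity,
$\E\int_0^T\|\one_S\xi_t\|dt\le C_n\ell^{d-n}T^{(\sigma_n(f)+3)/2}$. For a
suitable $n$ this is smaller than any prescribed power of $1/\ell$. So,
with probability at least $1-\ell^{-p}/2$,
\begin{equation}\label{slow}
 \int_0^T\|\one_S\xi_t\|\,dt\le\ell^{-A-3}.
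\end{equation}

Assume \eqref{nonres} and \eqref{slow}. Let $\psi$ be a normalized solution
in $C_0^+$, and put $\varphi=\chi\psi$ and $\eta=(H-E)\theta\psi$. Then
$\eta$ is supported in $S$ and $\|\eta\|\le C\ell^{1/2}$. With
$g(s)=(1-f(s))/(s-E)$ and $\bar\xi=T^{-1}\int_0^T\xi_t\,dt$,
\begin{equation}\label{three}
 \|\varphi\|^2=\la g(H)\varphi,\eta\ra
 +\la(\xi_0-\bar\xi)\varphi,\theta\psi\ra+\la\theta\bar\xi\varphi,\psi\ra .
\end{equation}
We show that each term is $O(\ell^{-2})\|\varphi\|$.

For the first term use the Combes--Thomas argument, with a bounded weight
that varies only between $C_0$ and $S$. On that region
$\nabla(H-z)^{-1}$ has norm at most $C(\ell+|z|)^{1/2}/|\im z|$, by the
interior gradient estimate. Hence
\[
 \|\one_S(H-z)^{-1}\chi\|\le2|\im z|^{-1}
 \exp\big(-c\ell\min\{1,|\im z|(\ell+|z|)^{-1/2}\}\big).
\]
Since $g$ is a smooth symbol of order $-1$, the Helffer--Sj\"ostrand
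formula \cite[Section~2.2]{Da} gives $\|\one_Sg(H)\chi\|=O(\ell^{-N})$ for
every $N$.

For the second term, the time derivative of
$\la\xi_t\varphi,\theta\psi\ra$ has modulus $|\la\xi_t\varphi,\eta\ra|$,
and \eqref{slow} applies. For the third, $\|(H-E)\bar\xi\|\le C/T$. So
\eqref{cacc} and \eqref{slow} give
$\|(H-E)\theta\bar\xi\varphi\|\le C\ell^{-A-2}\|\varphi\|$, and we conclude
with \eqref{nonres}. Therefore $\beta_0(E)\le C\ell^{-2}$, which proves (c).

Finally let $a>6d+4$, so that Theorem~\ref{main} allows any $p>0$. Put
$\ell=\lceil4L\rceil$, with $L$ a large scale from (M1) or (M2). Under
(M2), all sites of $C_0$ are regular with probability at least
$1-C\ell^{-3}$, by stationarity. In that case
$\beta_0(E)\le C\ell^{-3/2}$, which gives (M0).

Under (M1), apply the Cauchy--Schwarz inequality to the number of
non-regular sites among $n$ distant ones, and let $n\to\infty$. This shows
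that a site fails to be regular at $E$ with probability at most $L^{-p/2}$.
So all sites whose unit cubes meet $S$ are regular with probability at
least $1-C\ell^{d-1-p/2}$. If also \eqref{nonres} holds, then
$\theta\psi=(H_{C_0^+}-E)^{-1}\eta$ and \eqref{cacc} give
$\beta_0(E)\le\ell^C\exp(-L^\nu)$. As $p>2(d-1)$, (M0) holds with some
positive exponent.
\end{proof}

\appendix
\section{Appendix}

The first lemma is a qualitative form of scale-free unique continuation
(compare \cite{RV}), valid on all domains.

\begin{lem}\label{ucp}
Let $|V|\le M$, and let $U\ge0$ be bounded, $\Z^d$-periodic and bounded away
from zero on a non-empty open set. For every bounded interval $I$,
\eqref{trans} holds with some $K$ depending only on $M$, $U$ and $I$.
\end{lem}

\begin{proof}
Let $M'=M+\sup_{E\in I}|E|$. There is $C$ such that, on the open unit cube,
\[
 \|\phi\|^2\le\frac{\|\nabla\phi\|^2}{2(M'+1)}+C\la\phi,U\phi\ra
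 +C\|(-\Delta+Y)\phi\|^2
\]
for all $|Y|\le M'$ and all $\phi\in H^1$ with $\Delta\phi\in L^2$.
Otherwise a sequence of normalized counterexamples would be bounded in
$H^1$. Along a subsequence it would converge in $L^2$, and the potentials
would converge weakly-$*$. The limit would be a non-zero solution of a
Schr\"odinger equation with bounded potential, vanishing on an open set.
This contradicts unique continuation.

Sum the inequality over the unit cubes of $B$. For $\phi$ as in
\eqref{trans} we have $\|\nabla\phi\|^2\le M'+1$, so
$\frac12\le C\la\phi,U\phi\ra+C/K^2$. Take $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
\emph{The potential.} Write $x=(s,y)\in\R\times\R^{d-1}$; for $d=1$ the
variable $y$ is absent. Let $u(s,y)=\vartheta(s)\one_{[-1/2,1/2)^{d-1}}(y)$,
where $\vartheta\in C_0^\infty$ and $\sum_{j\in\Z}\vartheta(s-j)=1$. Let the
$\omega_j$ be independent and uniform on $[0,1]$. For $k\ge0$ and
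$z\in\Z^d$ consider the tube
$\Theta_{k,z}=z+[0,2^k)\times\{|y|<1/8\}$. Give it the depth
$D_{k,z}=\lfloor2^{-ak/2}|\gamma_{k,z}|\rfloor$, where the $\gamma_{k,z}$
are further independent standard Gaussians. Put
\[
 V(x)=\sum_j\omega_ju(x-j)-\max\big(\{0\}\cup\{D_{k,z}:x\in\Theta_{k,z}\}\big).
\]
Let $V_0$ include the alloy term, and let $V_k$ be the change caused by
adding the tubes of level $k$. For $k\ge1$, $\|\chi_xV_k\|_\infty$ is an
integer, and it is at least $n\ge1$ with probability at most
$C2^k\exp(-n^22^{ak}/2)$. This gives (D$_a$). Assumptions~\ref{ass} hold
with $U=1$ and $I=\R$. By the beginning of Section~3, \eqref{bound} holds
near all sufficiently negative energies.

\emph{A rare event.} Fix $E\in J$ and $\epsilon>0$ with
$a+4\epsilon<\min\{a',1\}$. Let $4L=2^k$ be large and
$D=\lceil L^{2\epsilon}\rceil$. Consider the event that $D_{k,0}=D$ and no
deeper tube meets $\Theta_{k,0}$. Its probability is at least
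$\exp(-CL^{a+4\epsilon})$. On it,
\[
 V=q(s)-D\,\one\{|y|<1/8\}\qquad\text{for }0<s<4L,\ |y|<1/2,
\]
where $q$ is smooth and each of its derivatives is bounded uniformly in $L$.
The transverse operator has ground state energy $e_\perp=-D+O(1)$. By
Agmon's estimate, cutting its ground state off to $|y|<1/4$ gives a
normalized quasimode $\phi_\perp$ with error $O(\e^{-c\sqrt D})$. Define
$\lambda>0$ by $\lambda^2=E-e_\perp$, so that $\lambda\sim L^\epsilon$.

For the Gaussian potential in $d=1$, Example~2 applies with $m=(1+a)/2$.
The formula in Example~1 (revisited) gives
$\hat g(\xi)\ge c|\xi|^{m-1}\e^{-2|\xi|}$. Hence
$\eta=\one_{[-9L,9L]}*\e^{-\pi s^2}$ has squared Cameron--Martin norm at most
\[
 C\int\min\{L^2,\xi^{-2}\}\,|\xi|^{2-2m}d\xi\le CL^a .
\]
Put $\lambda=L^\epsilon$ and fix an integer $N>2/\epsilon$. The event that
$V$ and its first $N$ derivatives are bounded by $\log L$ on $[0,4L]$ is
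symmetric, and its probability tends to one. Shifting it by
$-(\lambda^2-E)\eta$ leaves a probability of at least
$\exp(-CL^{a+4\epsilon})$, by the Cameron--Martin formula and Jensen's
inequality. On the shifted event $V-E=q-\lambda^2$, where $q$ and its first
$N$ derivatives are bounded by $2\log L$ on $[0,4L]$.

\emph{A travelling wave packet.} In both cases we are led to the operator
$-\partial_s^2+q-\lambda^2$ on $[0,4L]$. With $N>2/\epsilon$, define the WKB
phase
\[
 v=\ii\lambda+\sum_{j=1}^N\frac{v_j}{(2\ii\lambda)^j},\qquad v_1=q,\qquad
 v_{j+1}=-v_j'-\sum_{l=1}^{j-1}v_lv_{j-l}.
\]
Then $v-\ii\lambda=O(\lambda^{-1}\log L)$, and
$R:=v'+v^2+\lambda^2-q=O(L^{-2})$. The function $\phi=\exp\int_0^sv$ obeys
$(\log(|\phi|^2\im v))'=\im R/\im v$, so $|\phi|=1+o(1)$ on $[0,4L]$.

Take a normalized $\theta\in C_0^\infty(0,1)$ and put, for
$0\le t\le L/\lambda$,
\[
 \Psi_t=L^{-1/2}\,\theta\Big(\frac{s-2\lambda t}L\Big)\phi(s)\,\phi_\perp(y).
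\]
Up to the transverse error,
\[
 (\ii\partial_t-H+E)\Psi_t=L^{-1/2}\Big(\frac{2(v-\ii\lambda)}L\theta'
 +\frac{\theta''}{L^2}+R\theta\Big)\phi\,\phi_\perp ,
\]
and the norm of this is $o(\lambda/L)$. Also
$\|(H-E)\Psi_0\|=O(\lambda/L)$, so $\one_J(H)\Psi_0=\Psi_0+o(1)$. By
Duhamel's formula,
$\e^{-\ii t(H-E)}\one_J(H)\Psi_0=\Psi_t+o(1)$ at $t=L/\lambda$.

The function $\Psi_0$ is supported in $0<s<L$, and $\Psi_{L/\lambda}$ in
$2L<s<3L$. So on the rare event, the sum of $Q_J$ over $O(L^2)$ pairs of
sites at distances between $L$ and $3L$ is at least $1/2$. By stationarity,
\[
 \max_{L\le|x|\le3L}\E\,Q_J(0,x)\ge cL^{-2}\exp(-CL^{a+4\epsilon}),
\]
which proves the theorem.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AENSS} M. Aizenman, A. Elgart, S. Naboko, J.H. Schenker, G. Stolz:
Moment analysis for localization in random Schr\"odinger operators,
{\it Invent. Math.} {\bf163}, 343--413 (2006).
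\bibitem{AM} M. Aizenman, S. Molchanov: Localization at large disorder and
at extreme energies: an elementary derivation, {\it Commun. Math. Phys.}
{\bf157}, 245--278 (1993).
\bibitem{An} P.W. Anderson: Absence of diffusion in certain random
lattices, {\it Phys. Rev.} {\bf109}, 1492--1505 (1958).
\bibitem{BFM} J.M. Barbaroux, W. Fischer, P. M\"uller: Dynamical properties
of random Schr\"odinger operators, arXiv:math-ph/9907002 (1999).
\bibitem{Bo} J. Bourgain: Green's function estimates for lattice
Schr\"odinger operators and applications, Princeton University Press, 2005.
\bibitem{Ch} V. Chulaevsky: Density of states under non-local interactions
II. Simplified polynomially screened interactions, arXiv:1606.05618 (2016).
\bibitem{CHM} J.M. Combes, P.D. Hislop, E. Mourre: Correlated Wegner
inequalities for random Schr\"odinger operators, {\it Contemp. Math.}
{\bf217}, 191--203 (1998).
\bibitem{DS} D. Damanik, P. Stollmann: Multi-scale analysis implies strong
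dynamical localization, {\it Geom. Funct. Anal.} {\bf11}, 11--29 (2001).
\bibitem{Da} E.B. Davies: Spectral theory and differential operators,
Cambridge University Press, 1995.
\bibitem{vDK1} H. von Dreifus, A. Klein: A new proof of localization in the
Anderson tight binding model, {\it Commun. Math. Phys.} {\bf124}, 285--299
(1989).
\bibitem{vDK2} H. von Dreifus, A. Klein: Localization for random
Schr\"odinger operators with correlated potentials, {\it Commun. Math.
Phys.} {\bf140}, 133--147 (1991).
\bibitem{ELZ} H. Edelsbrunner, D. Letscher, A. Zomorodian: Topological
persistence and simplification, {\it Discrete Comput. Geom.} {\bf28},
511--533 (2002).
\bibitem{FHLM} W. Fischer, T. Hupfer, H. Leschke, P. M\"uller: Existence of
the density of states for multi-dimensional continuum Schr\"odinger
operators with Gaussian random potentials, {\it Commun. Math. Phys.}
{\bf190}, 133--141 (1997).
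\bibitem{FLM} W. Fischer, H. Leschke, P. M\"uller: Spectral localization by
Gaussian random potentials in multi-dimensional continuous space,
{\it J. Stat. Phys.} {\bf101}, 935--985 (2000).
\bibitem{FS} J. Fr\"ohlich, T. Spencer: Absence of diffusion in the
Anderson tight binding model for large disorder or low energy,
{\it Commun. Math. Phys.} {\bf88}, 151--184 (1983).
\bibitem{GK1} F. Germinet, A. Klein: Bootstrap multiscale analysis and
localization in random media, {\it Commun. Math. Phys.} {\bf222}, 415--448
(2001).
\bibitem{GK2} F. Germinet, A. Klein: A characterization of the Anderson
metal-insulator transport transition, {\it Duke Math. J.} {\bf124},
309--350 (2004).
\bibitem{GK3} F. Germinet, A. Klein: A comprehensive proof of localization
for continuous Anderson models with singular random potentials,
{\it J. Eur. Math. Soc.} {\bf15}, 53--143 (2013).
\bibitem{KSS} W. Kirsch, P. Stollmann, G. Stolz: Anderson localization for
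random Schr\"odinger operators with long range interactions,
{\it Commun. Math. Phys.} {\bf195}, 495--507 (1998).
\bibitem{Kl} F. Klopp: Localization for some continuous random
Schr\"odinger operators, {\it Commun. Math. Phys.} {\bf167}, 553--569
(1995).
\bibitem{Kr} H. Kr\"uger: Localization for random operators with
non-monotone potentials with exponentially decaying correlations,
{\it Ann. Henri Poincar\'e} {\bf13}, 543--598 (2012).
\bibitem{LPTV} K. Leonhardt, N. Peyerimhoff, M. Tautenhahn, I. Veseli\'c:
Wegner estimate and localization for alloy-type models with sign-changing
exponentially decaying single-site potentials, arXiv:1309.0109 (2013).
\bibitem{LLZ} L. Li, S. Liu, L. Zhang: Localization near the edge for the
lattice Anderson-Bernoulli model on general dimension, arXiv:2609.30209
(2026).
\bibitem{MS} S. Muirhead, F. Severo: Percolation of strongly correlated
Gaussian fields I. Decay of subcritical connection probabilities,
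arXiv:2206.10723 (2022).
\bibitem{RS} M. Reed, B. Simon: Methods of Modern Mathematical Physics II,
New York, Academic, 1975.
\bibitem{RV} C. Rojas-Molina, I. Veseli\'c: Scale-free unique continuation
estimates and applications to random Schr\"odinger operators,
{\it Commun. Math. Phys.} {\bf320}, 245--274 (2013).
\bibitem{Ze} H. Zenk: Anderson localization for a multidimensional model
including long range potentials and displacements, {\it Rev. Math. Phys.}
{\bf14}, 273--302 (2002).
\end{thebibliography}

\end{document}
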